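\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algpseudocode}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbf{F}}
\newcommand{\PP}{\mathbf{P}^1}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\coll}{coll}
\newenvironment{proofof}[1]{\bigskip\noindent{\it Proof of #1.}\quad}{\qed\par\vskip 4mm\par}

\begin{document}
\title{The Decoding Threshold of Expander Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
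\maketitle

\begin{abstract}
Consider a bipartite graph with $N$ left vertices of degree $D$ in which every left set $S$ of size at most $\alpha N$ has at least $(1-\eps)D|S|$ neighbors. Chen, Cheng, Li and Ouyang showed that its expander code has distance at least roughly $\frac{\alpha N}{2\eps}$, and corrected roughly $\frac{3}{16\eps}\alpha N$ errors for $\eps<1/4$. They asked whether half the distance can be reached, or whether there is a computational obstruction.

We determine the efficient decoding radius for every $\eps\in(0,1/2)$, under a worst-case assumption. It equals $R(\eps)\alpha N$ for an explicit function $R$, which satisfies $\frac1{4\eps}-\frac1{12}\le R(\eps)<\frac1{4\eps}-0.06$ for $\eps\le1/3$ and vanishes for $\eps>1/3$. For $r<R(\eps)$ we correct $r\alpha N$ errors in deterministic linear time. For $r>R(\eps)$, a polynomial-time decoder would solve 3-SAT on $n$ clauses in randomized time $2^{\sqrt n\polylog n}$, even if it only has to work for one constant $\alpha$ and constant degrees on both sides. Unless 3-SAT has such an algorithm, there is no $\eps$ for which expansion alone gives efficient decoding up to half the distance.
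\end{abstract}

\section{Introduction}
The expander codes of Sipser and Spielman \cite{SS96} are the basic example of asymptotically good codes with linear-time decoders. A bipartite graph with $N$ left vertices of degree $D$ is an \emph{$(\alpha N,(1-\eps)D)$-expander} if every left set $S$ with $|S|\le\alpha N$ has at least $(1-\eps)D|S|$ neighbors. Its code has a bit for each left vertex and a parity check for each right vertex. We regard $\alpha$, $D$ and $\eps<1/2$ as constants, and errors are adversarial.

Sipser and Spielman corrected $(1-2\eps)\alpha N$ errors for $\eps<1/4$. Feldman et al.\ \cite{FMSSW07} and Viderman \cite{Vid13} reached roughly $\frac{1-3\eps}{1-2\eps}\alpha N$ for $\eps<1/3$. Chen, Cheng, Li and Ouyang \cite{CCLO23} then proved that expansion guarantees distance about $\frac1{2\eps}\alpha N$, and no more. Their linear-time decoder handles about $\frac3{16\eps}\alpha N$ errors for $\eps<1/4$, and about $\frac{\sqrt2-1}{2\eps}\alpha N$ errors for small $\eps$. They asked whether one can approach half the distance, whether a hardness result forbids it, and what can be done for $\eps\ge1/4$. These are parts of a single question.

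\paragraph{Question:}\emph{For which $r$ can one efficiently correct $r\alpha N$ errors on every $(\alpha N,(1-\eps)D)$-expander?}

\subsection{Our Results}
Let
\[
h(p,t)=p+t-1+(1-p)e^{-t}.
\]
For $\eps\in(0,1/3]$ there is exactly one pair $p\in(0,1]$, $t>0$ with
\[
h(p,t)=\frac{p^2}2=\eps\,(p+t),\qquad\text{and we set}\qquad R(\eps)=\frac1{p+t}.
\]
For $\eps>1/3$ we set $R(\eps)=0$. Lemma~\ref{lem:R} shows that $0.06<\frac1{4\eps}-R(\eps)\le\frac1{12}$ whenever $\eps\le1/3$.

\paragraph{Decoding algorithm.} Every radius below $R(\eps)\alpha N$ can be reached.

\begin{theorem}\label{thm:inf-alg}[Informal version of Theorem~\ref{thm:alg}]
For $\eps\le1/3$ and $r<R(\eps)$, a deterministic linear-time algorithm corrects $r\alpha N$ errors on every $(\alpha N,(1-\eps)D)$-expander.
\end{theorem}

This improves the radii of \cite{CCLO23} and \cite{Vid13} on their whole ranges; see Table~\ref{tab}. No bound on the right degrees is needed.

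\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|c|}
\hline
 & $\eps\to0$ & $\eps=1/8$ & $\eps\uparrow1/4$ & $\eps\uparrow1/3$\\ \hline
Half the distance \cite{CCLO23} & $0.25/\eps$ & $2$ & $1$ & $3/4$\\ \hline
Radius from \cite{CCLO23,Vid13} & $0.207/\eps$ & $1.5$ & $0.75$ & $0$\\ \hline
Threshold $R(\eps)$ of this work & $0.25/\eps-0.07$ & $1.93$ & $0.92$ & $2/3$\\ \hline
\end{tabular}
\caption{Radii in units of $\alpha N$, rounded.}\label{tab}
\end{table}

\paragraph{Hardness.} Our main result is a matching lower bound against all polynomial-time algorithms.

\begin{theorem}\label{thm:inf-hard}[Informal version of Theorem~\ref{thm:hard}]
For every $\eps\in(0,1/2)$ and $r>R(\eps)$ there are constants $\alpha,D,D_{\max}$ with the following property. If a randomized polynomial-time algorithm corrects $r\alpha N$ errors on all $(\alpha N,(1-\eps)D)$-expanders with right degrees at most $D_{\max}$, then 3-SAT on $n$ clauses can be solved in randomized time $2^{\sqrt n\polylog n}$.
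\end{theorem}

The assumption that 3-SAT has no such algorithm asks for much less than the randomized Exponential Time Hypothesis \cite{IP01}, which rules out time $2^{o(n)}$. Under it, the two theorems answer the Question for every $\eps$ and every $r\ne R(\eps)$. In particular, half the distance is out of reach for every $\eps$, and the threshold drops from $2/3$ to $0$ just after $\eps=1/3$. The lower bound also applies to list decoders.

Since $\alpha$, $D$ and $D_{\max}$ are fixed, the decoder's running time may depend on them arbitrarily. The graph, however, is part of the input. We prove nothing about decoders that are built for one graph with unlimited preprocessing.

\subsection{Related Work}
Cheng, Ouyang, Shangguan and Shen \cite{COSS24} and Zhou and Guo \cite{ZG25} extended linear-time decoding on vertex expanders to general inner codes. For parity checks, the radii of \cite{CCLO23,Vid13} are the best published ones that we know of. The classical hardness results for decoding \cite{BMT78,DMS03} concern general linear codes and radii beyond half the distance.

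Several of our ideas have earlier sources. Applying expansion to a random set, and guessing a constant amount of information about the errors, both come from \cite{CCLO23}. Our update rule is the boosting argument of Trevisan, Tulsiani and Vadhan \cite{TTV09}. The hard instances imitate the quietly planted problems of Zdeborov\'a and Krzakala \cite{ZK11}, but are built from worst-case formulas. Paying subexponential size for quasi-randomness follows Khot \cite{Kho06}. Linear spaces of low-rank matrices are classical \cite{EH88}. Golowich \cite{Gol23} and Dikstein, Liu and Wigderson \cite{DLW24} used such spaces to build high-dimensional expanders. Routing networks are used for arithmetization as in Polishchuk and Spielman \cite{PS94}.

\subsection{Technique Overview}
\paragraph{Where $R(\eps)$ comes from.} Suppose that the error set $F$ is sparse, meets every unsatisfied check once, and meets every satisfied check zero or two times. Form a set $S$ from a $p$ fraction of $F$ and $t|F|$ random vertices. An unsatisfied check then receives a Bernoulli$(p)$ plus a Poisson$(t)$ number of edges from $S$, which causes $h(p,t)$ collisions on average. A satisfied check causes $p^2/2$ collisions per edge of $F$. When the two quantities are equal, the split of the edges of $F$ between the two kinds of checks is irrelevant. Expansion is then tight if $p^2/2=\eps(p+t)$ and $(p+t)|F|=\alpha N$.

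\paragraph{Decoding.} We keep a fractional estimate of the error vector and improve it by a constant number of guessed steps, until it passes four linear tests. If many errors remain after rounding, we use the estimate to sample a set like $S$ that violates expansion.

\paragraph{Hardness.} We encode the unique solution of a formula as a matrix $\sigma$ of side about $\sqrt n$, over a field of constant size $q=2^e$. The bits of the code are projective lines of low-rank matrices, and $F$ consists of the lines in the hyperplane $\sigma^\perp$. A hyperplane contains $1$ or $q+1$ points of a line. Both numbers are odd, so we can write down checks with known parity without knowing $\sigma$. Most of the work is to prove that $F$ is the only set that behaves differently from a random one. A low-degree test shows that any such set comes from a few hyperplanes, and the formula is used to make every hyperplane other than $\sigma^\perp$ expand.

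\paragraph{Organization.} Section~\ref{sec:pre} fixes notation and states the results we quote. Section~\ref{sec:alg} gives the decoder. Section~\ref{sec:hard} gives the reduction, which is analyzed in Sections~\ref{sec:ind}--\ref{sec:coll}. Section~\ref{sec:open} lists open questions, and Appendix~\ref{sec:app} contains three deferred proofs.

\section{Preliminary}\label{sec:pre}
\paragraph{Graphs and codes.} For a left set $S$, let $\Gamma(S)$ be its neighbor set and $\coll(S)=D|S|-|\Gamma(S)|$ its number of \emph{collisions}. Expansion says that $\coll(S)\le\eps D|S|$ when $|S|\le\alpha N$. Such a set has at least $(1-2\eps)D|S|$ unique neighbors. An algorithm \emph{corrects $r\alpha N$ errors} if, given the graph and a word within distance $r\alpha N$ of a codeword, it outputs that codeword (with probability $2/3$, if randomized). We always take $N$ to be large. We write $|x|$ for the $\ell_1$ norm, $\circ$ for the entrywise product, and $a_+$ for $\max\{a,0\}$.

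\begin{theorem}[\cite{CCLO23}]\label{thm:dist}
The code of an $(\alpha N,(1-\eps)D)$-expander with $\eps<1/2$ has distance at least $\frac{\alpha N}{2\eps}-O(1/\eps)$.
\end{theorem}

\paragraph{Algebraic tools.} We need the line-point test in degree two (see also \cite{AS03}), and the one-point codes of the Garcia--Stichtenoth tower with divisors of degrees $\lfloor\ell/4\rfloor$ and $2\lfloor\ell/4\rfloor$.

\begin{theorem}[\cite{HKSS24}]\label{thm:ldt}
For every $\delta>0$ there is $q_0$ such that the following holds for all $q\ge q_0$ and all $d$. Suppose that on a random affine line, $\Theta:\F_q^d\to\F_q$ has expected agreement at least $\delta$ with the closest polynomial of degree at most $2$. Then $\Theta$ has agreement at least $\delta/2$ with a $d$-variate polynomial of degree at most $2$.
\end{theorem}

\begin{theorem}[\cite{GS96,SAKSD01}]\label{thm:ag}
In time polynomial in $k$ one can construct linear codes $C\subseteq C'\subseteq\F_{256}^\ell$ with $\ell=O(k)$, such that $\dim C=k$, $C'$ has distance at least $\ell/2$, and $c\circ\tilde c\in C'$ for all $c,\tilde c\in C$.
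\end{theorem}

\paragraph{The threshold.} The following lemma is proved in Appendix~\ref{app:R}.

\begin{lemma}\label{lem:R}
For $m\in(0,3/2]$ there is a unique pair $p\in(0,1]$, $t>0$ with $p+t=m$ and $h(p,t)=p^2/2$. Put $\eps(m)=p^2/(2m)$.
\begin{enumerate}
\item We have $2p^2<m^2$ and $t\le p/2$. If $m<3/2$ then $p<1$.
\item The map $\eps(\cdot)$ is an increasing bijection from $(0,3/2]$ to $(0,1/3]$. Thus $R(\eps(m))=1/m$.
\item For $\eps\le1/3$ we have $0.06<\frac1{4\eps}-R(\eps)\le\frac1{12}$.
\item Let $\gamma=1/(2+2e^t)$. If $a\in[0,1]$, $b\ge0$ and $a+b\le m$, then
\[
\gamma a^2+(1-2\gamma)h(a,b)\le\eps(m)(a+b).
\]
\end{enumerate}
\end{lemma}

\section{Unique Decoding up to the Threshold}\label{sec:alg}
\begin{theorem}\label{thm:alg}
For all constants $\alpha$, $D$, $\eps\le1/3$ and $r<R(\eps)$, there is a deterministic $O(N)$-time algorithm that corrects $r\alpha N$ errors on every $(\alpha N,(1-\eps)D)$-expander.
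\end{theorem}

It is enough to remove most of the errors, by a small variant of Viderman's decoder \cite{Vid13} that we prove in Appendix~\ref{app:few}.

\begin{lemma}\label{lem:few}
On an $(\alpha N,\frac23D)$-expander one can correct $\frac{\alpha N}{4D}$ errors in linear time.
\end{lemma}

Fix $m<3/2$ with $mr<1$; its value is chosen later. Take $p,t$ from Lemma~\ref{lem:R}, and put
\[
\kappa=m-\tfrac{p^2}2=1-(1-p)e^{-t},\qquad B=2+\ln\tfrac1{1-p}.
\]
For $x\in[0,1/2]$ define
\[
a(x)=\sqrt{\frac{(p^2-m^2x)_+}{1-x}},\qquad g(x)=x\,(m-a(x)),\qquad f=g+a,\qquad \varrho=\frac{1-f}{1-g}.
\]
A vertex with estimate $x$ will be sampled with probability $f(x)$ if it is corrupted, and $g(x)$ otherwise. If $w$ is Bernoulli$(x)$, then $z=g+aw$ satisfies
\begin{equation}\label{eq:mom}
\E z=mx,\qquad \E z^2=\max\{p^2x,\,m^2x^2\}.
\end{equation}
The function $a$ is nonincreasing, so $g$ is nondecreasing. For $x\le p^2/m^2$ we have $f=mx+\sqrt{(1-x)(p^2-m^2x)}$, whose derivative is nonpositive by the AM--GM inequality. For larger $x$ we have $f=g=mx\le3p/4$. Hence $0\le g\le f\le p$, and $\varrho$ is nondecreasing with values in $[1-p,1]$. Finally let $E(x)=-x\ln(1-f(x))-(1-x)\ln(1-g(x))$.

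The next lemma bounds the probability that the sample touches one check. It is proved in Section~\ref{sec:local}.

\begin{lemma}\label{lem:local}
Let $x\in[0,1/2]^d$ and fix a parity. There is an affine function $\ell$, with slopes in $[-B,B]$ that are computable in $O(d)$ operations, such that $\ell(x)\le\kappa|x|$ and
\[
1-\prod_i\big(1-g(x_i)-a(x_i)w_i\big)\le\ell(w)\qquad\text{for all }w\in\{0,1\}^d\text{ of that parity.}
\]
If the parity is odd, then also $\ell(x)\le|x|-\exp(-\sum_iE(x_i))$.
\end{lemma}

Let $y$ be the received word and $e$ its error vector. Given an estimate $x\in[0,1]^N$, let $y^x$ be $y$ with the bits $\{i:x_i>1/2\}$ flipped. Put $s_i=-1$ for those bits and $s_i=1$ for the others, and put $\bar x_i=\min\{x_i,1-x_i\}$. The error vector $w$ of $y^x$ satisfies $w-\bar x=s\circ(e-x)$.

For a check $c$, let $\ell_c$ be the function from Lemma~\ref{lem:local} for $\bar x|_{\Gamma(c)}$ and the parity of $y^x$ on $c$. Let $\phi_i$ be the average, over the $D$ checks $c$ of $i$, of the slope of $\ell_c$ in coordinate $i$. Define
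\[
V(x)=\{\mathbf 1,\ s,\ s\circ a(\bar x),\ s\circ\phi\}.
\]
For a small constant $\delta>0$, call $x$ \emph{balanced} if $|\langle v,e-x\rangle|\le\delta N$ for all $v\in V(x)$.

\begin{algorithm}[h]
\caption{Decoding for $\eps\le1/3$}\label{alg}
\begin{algorithmic}[1]
\State $\mathcal X\gets\{0\}$
\For{$\lceil B^2/\delta^2\rceil$ rounds}
\State For all $x\in\mathcal X$ and $v\in V(x)$, add to $\mathcal X$ both vectors $x\pm\delta v/B^2$, clipped to $[0,1]^N$.
\EndFor
\For{$x\in\mathcal X$}
\State Run the decoder of Lemma~\ref{lem:few} on $y^x$.
\State \Return its output if this is a codeword within distance $r\alpha N$ of $y$.
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{claim}\label{clm:bal}
For suitable constants $m$ and $\delta$, if $|e|\le r\alpha N$ and $x$ is balanced, then $|w|\le\delta_0N$, where $\delta_0=\frac\alpha{4D}$.
\end{claim}
\begin{proof}
We have $|\bar x|\le|x|\le(r\alpha+\delta)N$ and $|w|\le|\bar x|+\delta N$. Put each $i$ into a set $Z$ independently with probability $g(\bar x_i)+a(\bar x_i)w_i$. Then $\E|Z|$ is within $\delta N$ of $m|\bar x|$. Since $mr<1$, for small $\delta$ we have $|Z|\le\alpha N$ with probability $1-e^{-\Omega(N)}$. So $\E|\Gamma(Z)|\ge(1-\eps)D(m|\bar x|-2\delta N)$. On the other hand, $\E|\Gamma(Z)|\le\sum_c\ell_c(w)\le\sum_c\ell_c(\bar x)+\delta DN$. Therefore
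\begin{equation}\label{eq:key}
(1-\eps)m|\bar x|\le\frac1D\sum_c\ell_c(\bar x)+3\delta N.
\end{equation}

If $\eps<1/3$, choose $m>1/R(\eps)$. The first term on the right is at most $\kappa|\bar x|=(1-\eps(m))m|\bar x|$, and $\eps(m)>\eps$. Hence $|\bar x|=O(\delta N)$, which suffices.

If $\eps=1/3$, then $r<2/3$, so every $m\in[1,3/2)$ is allowed, and $|w|\le\alpha N$. In this range $t\ge1/4$, and $E(\cdot)$ is at most an absolute constant $C$. Indeed, $g\le3/4$, and for a scalar $x\le p^2/m^2$, \eqref{eq:mom} and $g\ge tx$ give $f^2\le1-xt^2/2$. Suppose that $|w|>\delta_0N$. Then at least $\delta_0DN/3$ checks have odd parity. Since $\sum_c\sum_{i\in\Gamma(c)}E(\bar x_i)\le CDN$, at least half of them have $\sum_{i\in\Gamma(c)}E(\bar x_i)\le6C/\delta_0$. Now \eqref{eq:key} gives
\[
\tfrac{\delta_0}6e^{-6C/\delta_0}\le(1-\tfrac23m)+3\delta.
\]
This is false when $m$ is close to $3/2$ and $\delta$ is small.
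\end{proof}

\begin{proofof}{Theorem~\ref{thm:alg}}
If $x$ is not balanced, then one of its eight successors in Algorithm~\ref{alg} lowers $\|e-x\|_2^2$ by more than $\delta^2N/B^2$. Initially this quantity is at most $N$, so the final set $\mathcal X$ contains a balanced vector. By Claim~\ref{clm:bal} and Lemma~\ref{lem:few}, the transmitted codeword is found. It is the only codeword within distance $r\alpha N$, by Theorem~\ref{thm:dist} and $r<\frac1{4\eps}$.

The set $\mathcal X$ has constant size, and each element takes $O(N)$ operations. Constant precision is enough: computing $V(x)$ to within $\delta/4$ in each coordinate at most doubles the number of rounds needed.
\end{proofof}

\subsection{Proof of Lemma~\ref{lem:local}}\label{sec:local}
We first show that $E(x)\le-x\ln(1-\kappa)$ for a scalar $x$. If $x\le p^2/m^2$, then \eqref{eq:mom} and $z\le p$ give
\[
E(x)=\sum_{i\ge1}\frac{\E z^i}i\le mx+x\sum_{i\ge2}\frac{p^i}i=x\,(t-\ln(1-p))=-x\ln(1-\kappa).
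\]
Otherwise $E(x)/x=-\ln(1-mx)/x\le-\ln(1-m+m^2/4)\le-\ln(1-\kappa)$.

Now write $a_i=a(x_i)$, and similarly $g_i,f_i,\varrho_i$. On $\{0,1\}^d$ the function to be bounded equals $1-\prod_i(1-g_i)\varrho_i^{w_i}$, which is concave in $w$. Its tangent $\ell_0$ at $x$ satisfies
\[
\ell_0(x)=1-e^{-\sum_iE(x_i)}\le1-(1-\kappa)^{|x|}\le\kappa\max\{|x|,1\}.
\]
If $|x|\ge1$, take $\ell=\ell_0$. If $|x|<1$ and the parity is odd, take $\ell(w)=\ell_0(w)+\sum_iw_i-1$. Both choices have all the stated properties.

It remains to treat even parity with $|x|\le1$. Let $x_1$ be the largest entry and $\xi=|x|-x_1$. If $x_1=0$, take $\ell(w)=\sum_iw_i$.

\paragraph{The case $\xi\ge x_1>0$.} Let $b_i=(1-2\varrho_i\varrho_1+\varrho_1^2)/2\in[0,1]$. From $(\varrho_1-\varrho_i)(\varrho_1-\varrho_j)\ge0$ we get $\varrho_i\varrho_j\ge1-b_i-b_j$. Splitting the support of $w$ into pairs shows that
\[
\ell(w)=1-\prod_i(1-g_i)\cdot\Big(1-\sum_ib_iw_i\Big)
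\]
is an upper bound at every even $w$.

To bound $\ell(x)$, put $u_i=m-a_i$ and $c=1-x_1b_1$. The sums below are over $i>1$. As $x_i$ grows, $u_i$ does not decrease and $b_i$ does not increase. So Chebyshev's sum inequality gives $(\sum x_iu_i)(\sum x_ib_i)\ge\xi\sum x_iu_ib_i\ge x_1\sum x_iu_ib_i$. Hence
\begin{equation}\label{eq:T}
1-\ell(x)\ge(1-g_1)\Big(1-\sum x_iu_i\Big)\Big(c-\sum x_ib_i\Big)\ge T_0+\sum\frac{x_i}{x_1}(T_i-T_0),
\end{equation}
where $T_0=(1-g_1)c$ and $T_i=(1-g_1)(1-x_1u_i)(c-x_1b_i)$. We have
\[
T_0=1-mx_1+x_1(1-g_1)(1-\varrho_1)^2/2\le1-\kappa x_1.
\]
Also $c-x_1b_i=1-x_1+x_1\varrho_1\varrho_i$, and $(1-x_1u_i)\varrho_i\ge1-x_1u_i-a_i$ because $x_1u_i\ge g_i$. So $T_i\ge\E(1-z)(1-z')$, where $z=g_1+a_1w$ and $z'=x_1u_i+a_iw$ for one Bernoulli$(x_1)$ variable $w$. Both have mean $mx_1$, and $a_i\ge a_1$ gives $\E zz'\ge\E z^2\ge p^2x_1$. Thus $T_i\ge1-2\kappa x_1$. The coefficient $1-\xi/x_1$ of $T_0$ in \eqref{eq:T} is nonpositive, so $1-\ell(x)\ge1-\kappa(x_1+\xi)$.

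\paragraph{The case $\xi<x_1$.} Append a coordinate of value $x_1-\xi$, and let $\ell'$ be the function from the previous case. Take $\ell(w)=\ell'(w,0)+\sum_{i>1}w_i-w_1$. The added term is nonnegative at even $w$. The slopes of $\ell'$ are nonnegative, so $\ell(x)\le2\kappa x_1-(x_1-\xi)\le\kappa|x|$. \qed

\section{Hardness of Decoding beyond the Threshold}\label{sec:hard}
\begin{theorem}\label{thm:hard}
For every $\eps\in(0,1/2)$ and $r>R(\eps)$ there are constants $\alpha,D,D_{\max}$ such that the following holds. Suppose that a randomized polynomial-time algorithm corrects $r\alpha N$ errors, or outputs a list containing the transmitted codeword, on all $(\alpha N,(1-\eps)D)$-expanders with at most $N/100$ checks, each of degree at most $D_{\max}$. Then 3-SAT on $n$ clauses has a randomized algorithm with running time $2^{\sqrt n\polylog n}$.
\end{theorem}

In Sections~\ref{sec:hard}--\ref{sec:coll} we work over $\F=\F_q$, where $q$ is a large constant power of $256$, and $n$ is large compared with $q$. We put $\lambda=q^{-40}$, and $o(1)$ denotes a quantity that tends to $0$ as $q$ grows. The projective line $\PP$ has $q+1$ elements, which we represent by nonzero vectors of $\F^2$. For matrices, $\langle\sigma,u\rangle=\sum_{a,b}\sigma_{ab}u_{ab}$. Thus $\langle\sigma,\Phi\Psi^T\rangle=\langle\sigma^T\Phi,\Psi\rangle$.

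The formula enters only through the following lemma, which is proved in Appendix~\ref{app:test}. A \emph{test} is a tuple $\beta=(A,B_1,\dots,B_s)$ of $k\times j$ matrices. Put $b_I=\sum_{i\in I}AB_i^T$ for $I\subseteq[s]$. The test \emph{accepts} a matrix $\sigma'$ if $\langle\sigma',b_I\rangle=0$ for some nonempty $I$.

\begin{lemma}\label{lem:test}
For every $\eta>0$ there is $s$ such that the following holds for all large $q$. From a 3-CNF with $n$ clauses one can compute $k=\sqrt n\polylog n$, $2\le j\le\polylog n$, and a polynomial-time sampler of tests that uses $k\polylog n$ random bits. If the formula has exactly one solution, then there is a nonzero $\sigma\in\F^{k\times k}$ such that:
\begin{enumerate}
\item The solution can be read off any nonzero multiple of $\sigma$.
\item Every test accepts $\sigma$. With probability at least $1-2^s/q$ it does so through a unique $I$.
\item Every $\sigma'\notin\F\sigma$ is accepted with probability at most $\eta+2^s/q$.
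\end{enumerate}
\end{lemma}

\subsection{Points, Lines and Pencils}
Put $\rho=(q+1)^2j+100$. Let $\cG$ be the group of invertible $4\rho\times4\rho$ matrices whose first $j$ columns are those of the identity.

\paragraph{Points.} A random \emph{presentation} is a triple $(\beta,\Phi,\Psi)$, where $\beta$ is a random test and $\Phi,\Psi\in\F^{k\times4\rho}$. The first $j$ columns of $\Phi$, called \emph{special}, equal $cA$ for a uniform $c\in\F^*$. All other entries are uniform. A \emph{point} is a class of presentations under
\[
(\Phi,\Psi)\mapsto(c'\Phi G,\ c''\Psi G^{-T}),\qquad G\in\cG,\quad c',c''\in\F^*.
\]
A point determines $\beta$, and it determines the matrix $u=\Phi\Psi^T$ up to a scalar. It \emph{lies in} the hyperplane $\sigma'^\perp$ if $\langle\sigma',u\rangle=0$. Let $\mu$ be the distribution of a random point. When the special columns appear in other positions, we move them to the front by permuting the columns of $\Phi$ and $\Psi$ together.

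\paragraph{Lines.} Among $2\rho$ column positions, reserve a \emph{block} of $j$ positions for each $x\in\PP$, and call the other positions \emph{free}. Draw an independent test $\beta_x$ for each $x$, with first matrix $A_x$. Draw uniform $P,Y\in\F^{k\times2\rho}$, and linear maps $Q,X:\F^2\to\F^{k\times2\rho}$. These maps are uniform, except that block $x$ of $X(x)$ is a uniform nonzero multiple of $A_x$. Let $\pi_x$ be the point presented by
\[
\big(\beta_x,\ (P,X(x)),\ (Q(x),Y)\big),\qquad\text{with matrix}\qquad u(x)=PQ(x)^T+X(x)Y^T.
\]
The \emph{line} is the multiset $H=\{\pi_x:x\in\PP\}$, and $\nu$ denotes its distribution. Each $\pi_x$ has distribution $\mu$. The construction is symmetric under $\GL_2$, so given $H$, each $\pi_x$ is a uniform element of $H$. Since $u(x)$ is linear, a line lies in a given hyperplane or has exactly one point in it.

\paragraph{Pencils.} A random \emph{pencil} with \emph{center} $\pi$ is a family of lines $H_y$, $y\in\PP$, drawn as follows. Take a uniform presentation of $\pi$, and split it into groups of $\rho$ columns:
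\[
\Phi=(\Phi_0,\Phi_1,\Phi_2,\Phi_3),\qquad\Psi=(\Psi_3,\Psi_2,\Psi_1,\Psi_0).
\]
Among the first $\rho$ positions, after the special ones, reserve a block of $j$ positions for each $(y,t)\in\PP\times\F$. Draw an independent test $\beta_{y,t}$ for each such block. Draw uniform $U_3,V_3\in\F^{k\times\rho}$, and linear maps $U,V:\F^2\to\F^{k\times\rho}$. These maps are uniform, except that block $(y,t)$ of $U(y)+t\Phi_0$ is a uniform nonzero multiple of $A_{y,t}$.

Write $\Phi_y=y_1\Phi_1+y_2\Phi_2$, and define $\Psi_y$ likewise. Choose $y'$ with $\det(y,y')=1$, and let $e_0,e_1$ be the standard basis of $\F^2$. The line $H_y$ has the parameters
\begin{align*}
P&=(\Phi_3,\Phi_y),&Q(e_0)&=(\Psi_0,\Psi_{y'}),&Q(e_1)&=(V(y),V_3),\\
Y&=(\Psi_3,\Psi_y),&X(e_0)&=(\Phi_0,\Phi_{y'}),&X(e_1)&=(U(y),U_3).
\end{align*}
Its point $e_0$ uses the special block, and its point $e_1+te_0$ uses block $(y,t)$. In characteristic $2$, the change of basis $(\Phi_1,\Phi_2)\mapsto(\Phi_y,\Phi_{y'})$ is dual to $(\Psi_2,\Psi_1)\mapsto(\Psi_{y'},\Psi_y)$. So the point $e_0$ of $H_y$ is $\pi$. For $\pi\sim\mu$, the parameters of each $H_y$ are distributed as those of a random line.

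The matrix $u(e_1)=\Phi_3V(y)^T+\Phi_yV_3^T+U(y)\Psi_3^T+U_3\Psi_y^T$ of $H_y$ is linear in $y$. Therefore:
\begin{equation}\label{eq:parity}
\begin{gathered}
\text{a hyperplane contains $1$ or $q+1$ lines of a pencil if it contains the center,}\\
\text{and no line of the pencil otherwise.}
\end{gathered}
\end{equation}

\subsection{The Reduction}
We define two kinds of random checks. Each is a list of \emph{slots}, and each slot is labeled by a line.
\begin{itemize}
\item An \emph{odd check} draws a line, and takes independent pencils centered at its $q+1$ points. It has $(q+1)^2$ slots.
\item An \emph{even check} draws a presentation $(\beta,\Phi,\Psi)$. For $I\subseteq[s]$, it forms a point $\pi_I$ by adding $c^{-1}\sum_{i\in I}B_i$ to the first $j$ columns of $\Psi$. Thus $\pi_I\sim\mu$, and $\pi_I$ has matrix $u+b_I$. The check takes independent pencils centered at these points. It has $2^s(q+1)$ slots.
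\end{itemize}
The label of every slot has distribution $\nu$. By \eqref{eq:parity}, an odd check has an odd number of labels in $\sigma^\perp$. An even check has an even number of them: if $\langle\sigma,b_J\rangle=0$ with $J\ne\emptyset$, then $I\mapsto I\triangle J$ pairs up the centers in $\sigma^\perp$.

Let $g$ map lines to $[0,1]$, and call $(q+1)^2\E_\nu g$ its \emph{mass}. Declare each slot with label $H$ \emph{occupied}, independently with probability $g(H)$. A check with $i$ occupied slots has $(i-1)_+$ collisions. The main estimate is the following lemma, proved in Section~\ref{sec:coll}.

\begin{lemma}\label{lem:coll}
Fix $\eta\in(0,1)$ and $C$, and let $q$ be large. Suppose that the formula has exactly one solution. Let $g$ have mass $m\le C$. Let $p$ be the mass of its restriction to the lines in $\sigma^\perp$, and let $t=m-p$. Then the expected number of collisions is at most
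\[
h(p,t)+O(\eta)m\ \text{ in an odd check},\qquad\frac{2^s}{q+1}\Big(\frac{p^2}2+O(\eta)m\Big)\ \text{ in an even check}.
\]
The implied constants are absolute.
\end{lemma}

\begin{proofof}{Theorem~\ref{thm:hard}}
If $\eps\le1/3$, choose $m^*\in(1/r,1/R(\eps))$, put $\eps^*=\eps(m^*)$, and take $\gamma$ from Lemma~\ref{lem:R}. If $\eps>1/3$, put $m^*=2/r$ and $\eps^*=\gamma=1/3$, and note that $h(a,b)\le b$. In both cases $\eps^*<\eps$ and
\begin{equation}\label{eq:saddle}
\gamma a^2+(1-2\gamma)h(a,b)\le\eps^*(a+b)\qquad(a\in[0,1],\ b\ge0,\ a+b\le m^*).
\end{equation}
Let $\Delta=(\eps-\eps^*)/2$. Take $\eta$ small compared with $\Delta$, and then take $q$ large. Set
\[
\alpha=m^*/(q+1)^2,\qquad D=\sqrt q,\qquad D_{\max}=(q+1)^2.
\]
By Valiant--Vazirani isolation \cite{VV86}, it is enough to find the solution of a formula that has exactly one. We use Toeplitz hashing, which has circuits of size $n\polylog n$, so isolation enlarges the formula by only a polylogarithmic factor.

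\paragraph{The graph.} The two kinds of checks are functions of uniform seeds from sets $\Omega_1,\Omega_2$ of size $2^{k\polylog n}$. Let $N=\big(2^s(q+1)^2|\Omega_1||\Omega_2|\big)^2$. The left side has $N\nu(H)$ copies of each line $H$. This number is an integer, and it is at least $\sqrt N$.

The right side is built in $D$ independent rounds, of which $\lfloor2\gamma D\rfloor$ are even and the rest are odd. A round takes the checks of its kind for all seeds, repeated equally often so that there are $N$ slots in total. Exactly $N\nu(H)$ slots have label $H$, and we join them to the copies of $H$ by a uniform bijection. The graph has left degree $D$, right degrees at most $D_{\max}$, and at most $DN/(q+1)\le N/100$ checks. It is built in time $N^{O(1)}=2^{\sqrt n\polylog n}$.

\paragraph{Expansion of one set.} Fix $S$ with $|S|\le\alpha N$, and let $g(H)$ be the fraction of the copies of $H$ that are in $S$. Its mass is $m=(q+1)^2|S|/N\le m^*$. Sampling without replacement only lowers the probability that a check misses $S$. So Lemma~\ref{lem:coll} bounds the expected collisions of $S$ in each round. By Lemma~\ref{lem:hyp} below, $p\le1+O(1/q)$. Hence \eqref{eq:saddle} gives
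\[
\E\coll(S)\le(\eps^*+O(\eta)+o(1))D|S|\le(\eps-\Delta)D|S|.
\]
A transposition in one bijection changes $\coll(S)$ by at most $1$. Exposing the $D|S|$ edges of $S$ and applying Azuma's inequality, we get
\begin{equation}\label{eq:azuma}
\Pr[\coll(S)>\eps D|S|-2|S|]\le e^{-\Delta^2D|S|/8}.
\end{equation}

\paragraph{Expansion of all sets.} Call two left vertices adjacent if they share a check. Collisions add up over connected components, so it is enough to consider connected sets, as in \cite{BL06}. A connected set $S$ of size $i$ has a \emph{witness}: a spanning tree, together with the at most $2i$ assignments of vertices to slots that create its edges. Every outcome contains at most $N(eDD_{\max})^i$ witnesses of size $i$. Conditioning on a witness amounts to applying at most $2i$ transpositions to unconditioned bijections. So by \eqref{eq:azuma}, the probability that some connected set of size $i\le\alpha N$ fails to expand is at most
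\[
N(eDD_{\max})^ie^{-\Delta^2Di/8}\le Ne^{-3i}.
\]
This handles $i\ge\ln N$. If $i<\ln N$, each exposed edge of $S$ causes a collision with probability at most $iD_{\max}/(\sqrt N-i)\le N^{-1/3}$. The failure probability for size $i$ is then at most $N^i2^{Di}N^{-\eps Di/3}\le N^{-i}$. So the graph is an $(\alpha N,(1-\eps)D)$-expander with probability $1-O(1/N)$.

\paragraph{Recovering the solution.} Let $F$ consist of the copies of the lines in $\sigma^\perp$. By Lemma~\ref{lem:hyp}, $|F|=(q^{-2}+O(\lambda))N\le r\alpha N$. The word $1_F$ violates exactly the odd checks. By Gaussian elimination, find any word $y$ with the same syndrome. Then $y+1_F$ is a codeword at distance $|F|$ from $y$, so the decoder reveals $F$.

By \eqref{eq:parity}, the lines of $F$ cover all points of $\sigma^\perp$. By Lemma~\ref{lem:hyp}, no other hyperplane contains all these points. Linear algebra therefore gives a multiple of $\sigma$, and hence the solution, which we verify. If the decoder returns a list, we try each member.
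\end{proofof}

\section{Independence of Points and Lines}\label{sec:ind}
Write $\|f\|$ for the $L^2$ norm, and fix a nontrivial additive character $\chi$ of $\F$. The results of this section rest on one observation: for a function that does not depend on the choice of basis, averaging over a few columns is almost the same as averaging over all of them.

\begin{lemma}\label{lem:avg}
Let $Z$ be a uniform matrix over $\F$ with $d$ columns, and let $\omega$ be independent of $Z$. Let $\cG'\le\GL_d$ consist of the matrices whose first $j'\ge0$ columns are those of the identity. Suppose that for each $G\in\cG'$ there is a measure-preserving map $\omega\mapsto\omega^G$ with $f(\omega^G,ZG^{-T})=f(\omega,Z)$. Then $\|\E_{Z_J}f-\E_Zf\|\le\lambda\|f\|$ for every set $J$ of at least $100$ columns after the first $j'$.
\end{lemma}
\begin{proof}
Write $f=\sum_\xi\hat f(\omega,\xi)\chi(\langle\xi,Z\rangle)$. The square of the left side is the total weight $\E_\omega|\hat f(\omega,\xi)|^2$ of the nonzero $\xi$ that vanish on $J$. The weight is invariant under $\xi\mapsto\xi G$. The other columns of a uniform $G\in\cG'$ are uniform vectors conditioned on an event of probability at least $1/2$. So for $\xi\ne0$, the matrix $\xi G$ vanishes on $J$ with probability at most $2q^{-100}$.
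\end{proof}

\begin{lemma}\label{lem:pts}
Let $f$ be a $\cG$-invariant function of a presentation, and put $f^\flat=\E_\Psi f$. For a random line and distinct $x_1,x_2,x_3\in\PP$ we have:
\begin{enumerate}
\item $\|\E_{Q(x_1)}f(\pi_{x_1})-f^\flat(\pi_{x_1})\|\le\lambda\|f\|$.
\item If $f$ is a function on points, then $\E f(\pi_{x_1})f(\pi_{x_2})=(\E f)^2+O(\lambda)\|f\|^2$.
\item If $f$ maps points to $[0,1]$, then $\E\prod_{i=1}^3f^\flat(\pi_{x_i})=(\E f)^3+O(\lambda)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item 1 is Lemma~\ref{lem:avg} with $Z=\Psi$ and $\cG'=\cG$. Now let $f$ be a function on points, and apply Lemma~\ref{lem:avg} to $f^\flat$, with $Z$ the non-special columns of $\Phi$. It shows that the average of $f^\flat(\pi_x)$ over the free columns of $X(x)$ is within $\lambda\|f\|$ of $\E[f\mid\beta_x]$ in $L^2$.

For item 2, average first over $Q(x_1)$, then over the free columns of $X(x_1)$, and then over $\beta_{x_1}$. Each of these can be resampled without changing $\pi_{x_2}$.

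For item 3, choose representatives with $x_1+x_2+x_3=0$. The free parts of the three matrices $X(x_i)$ are uniform subject to having sum zero, and they are independent of everything else. Expand each factor in the Fourier basis of its free part. The expectation becomes $\E\sum_\xi\hat f_1(\xi)\hat f_2(\xi)\hat f_3(\xi)$. The coefficients are constant on $\GL$-orbits, and nonzero orbits have size at least $q^{100}-1$. So by Parseval the terms with $\xi\ne0$ contribute $O(\lambda)$. The term $\xi=0$ contributes $(\E f)^3+O(\lambda)$, because the three tests are independent.
\end{proof}

\begin{lemma}\label{lem:pencil}
Let $g$ be a function of a line with a marked point, and let $\bar g(\pi)=\E[g\mid\pi]$. For a pencil with center $\pi\sim\mu$ and distinct $y,\tilde y\in\PP$,
\[
\E\,g(H_y,\pi)g(H_{\tilde y},\pi)=\E\bar g(\pi)^2+O(\lambda)\|g\|^2.
\]
\end{lemma}
\begin{proof}
Let $g_y$ be the expectation of $g(H_y,\pi)$ given the presentation $(\beta,\Phi,\Psi)$ used by the pencil. We first replace $g(H_y,\pi)$ by $g_y$.

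The matrix $V(y)$ can be resampled without changing $H_{\tilde y}$. The points of a line are invariant under $(P,Q)\mapsto(PT,QT^{-T})$. So by Lemma~\ref{lem:avg} we may average over all of $Q(e_1)$, with error $\lambda\|g\|^2$. Next, at least $100$ columns of $U(y)$ lie outside all blocks, and they too can be resampled. Using changes of basis on the free columns of $X$ and $Y$, Lemma~\ref{lem:avg} lets us average over all free columns of $X(e_1)$. Apart from the presentation, the result depends only on the tests $\beta_{y,t}$ with their scalars and on the first $j$ columns of $U(y)$. These are independent of the presentation and of the parameters of $H_{\tilde y}$. So the expectation in the lemma is $\E g_yg_{\tilde y}+O(\lambda)\|g\|^2$.

Write $(\Phi,\Psi)=(\Phi^*G,\Psi^*G^{-T})$, with $(\beta,\Phi^*,\Psi^*)$ fixed and $G=(G_0,G_1,G_2,G_3)$ uniform in $\cG$. Put $G_y=y_1G_1+y_2G_2$. Scaling $(P,X)$ or $(Q,Y)$ does not change a line, so $\E_Gg_y=\bar g(\pi)$. The points of a line, and the distribution of its parameters, are also invariant under
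\[
X(x)\mapsto X(x)T+PT'(x),\qquad Y\mapsto YT^{-T},\qquad Q(x)\mapsto Q(x)+YT^{-T}T'(x)^T.
\]
Here $T$ is invertible and its block columns are those of the identity, while $T'$ is linear in $x$ and its block columns are zero. These maps realize every change of the free columns of the center. Therefore $g_y$ depends on $G$ only through $G_3$, $G_y$ and the blocks $(y,t)$ of $G_0$. It is also invariant under changes of basis of $(G_3,G_y)$.

Regard $f=g_y-\bar g(\pi)$ as a function of these columns. Extend it by zero to tuples that are linearly dependent modulo the first $j$ unit vectors. Define $\tilde f$ in the same way for $\tilde y$. If all columns are uniform and independent, then $f$ and $\tilde f$ have mean zero and are independent given $G_3$. Lemma~\ref{lem:avg}, applied to the average of $f$ over the blocks, gives $\|\E[f\mid G_3]\|\le\lambda\|f\|$. So $|\E f\tilde f|\le\lambda\|f\|\|\tilde f\|$.

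The true distribution is obtained by conditioning the $3\rho+2qj$ columns to be independent modulo the unit vectors. Given any independent arguments of $f$, or of $\tilde f$, this fails with probability at most $q^{-100}$. By Cauchy--Schwarz, the conditioning changes $\E f\tilde f$ by $O(\lambda)\|f\|\|\tilde f\|$. Averaging over $(\beta,\Phi^*,\Psi^*)$ finishes the proof.
\end{proof}

For a function $g$ on lines, the \emph{load} $\Lambda_g(\pi)=(q+1)\E[g\mid\pi]$ is the expected number of occupied slots in a pencil with center $\pi$.

\begin{lemma}\label{lem:hyp}
Let $\sigma',\sigma''$ be linearly independent matrices.
\begin{enumerate}
\item For a random presentation with any given test, $(\langle\sigma',u\rangle,\langle\sigma'',u\rangle)$ is $O(\lambda)$-close to uniform. A random line lies in $\sigma'^\perp$ with probability $q^{-2}+O(\lambda)$. All lines of a pencil with a random center do so with probability $q^{-3}+O(\lambda)$.
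\item Suppose that $g$ has values in $[0,1]$, has mass $m$, and is supported on lines in $\sigma'^\perp$. Then $\E_\mu|\Lambda_g-m1_{\sigma'^\perp}|=O(q^{-3/2})$.
\end{enumerate}
\end{lemma}
\begin{proof}
The matrices $\sigma'^T\Phi_3$ and $\sigma''^T\Phi_3$ are linearly independent except with probability $O(\lambda)$. Item 1 follows from the uniformity of $\Psi_0$ and $V$.

For item 2, note that $\Lambda_g$ vanishes outside $\sigma'^\perp$, and its mean on $\sigma'^\perp$ is $\bar\Lambda=m+O(1/q)$. On $\sigma'^\perp$, let $\psi$ be the sign of $\Lambda_g-\bar\Lambda$ minus the mean of that sign. Let $\psi=0$ elsewhere. Then
\[
\E|\Lambda_g-\bar\Lambda1_{\sigma'^\perp}|=\E\psi\Lambda_g=\E\Big[g(H)\sum_x\psi(\pi_x)\Big].
\]
Two points in $\sigma'^\perp$ force $H\subseteq\sigma'^\perp$. So Lemma~\ref{lem:pts}(2) bounds the cross terms, and $\E[1_{H\subseteq\sigma'^\perp}(\sum_x\psi(\pi_x))^2]=O(1/q)$. Since $\|g\|=O(1/q)$, Cauchy--Schwarz gives the claim.
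\end{proof}

\section{Rich Lines Lie in Few Hyperplanes}\label{sec:rich}
Given a set $\cA$ of points, call a line \emph{$\eta$-rich} if at least $\eta(q+1)$ of its points are in $\cA$.

\begin{theorem}\label{thm:rich}
For all $C,\eta,\delta>0$ there is $L$ such that the following holds for all large $q$. If $\mu(\cA)\le C/q$, then there are at most $L$ hyperplanes such that the $\eta$-rich lines lying in none of them have measure at most $\delta/q^2$.
\end{theorem}

Let $T(\cA)$ be the probability that $\pi_{x_1},\pi_{x_2},\pi_{x_3}\in\cA$, for a random line and random distinct $x_1,x_2,x_3$.

\begin{lemma}\label{lem:inv}
For all $C,\delta>0$ there is $\delta'>0$ such that the following holds for all large $q$. If $\mu(\cA)\le C/q$ and $T(\cA)\ge\delta/q^2$, then $\mu(\cA\cap\sigma'^\perp)\ge\delta'/q$ for some $\sigma'\ne0$.
\end{lemma}

\begin{proofof}{Theorem~\ref{thm:rich}}
As long as $T(\cA)\ge\eta^3\delta/(2q^2)$, remove from $\cA$ the hyperplane given by Lemma~\ref{lem:inv}. This stops after at most $L=C/\delta'$ steps. A rich line that lies in none of the removed hyperplanes loses at most $L$ points. So at least an $\eta^3/2$ fraction of its triples remain, and the bound follows.
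\end{proofof}

The rest of this section proves Lemma~\ref{lem:inv}. Implied constants depend only on $C$ and $\delta$. For a random line put $z=(P,Y)$, and let $\spn P$ be the column space of $P$. We first find a linear equation for each $z$, then show that these equations agree, and finally glue them together.

\begin{claim}\label{clm:one}
There is a set of \emph{good} $z$ of measure $\Omega(1)$, and for each good $z$ a nonzero linear map $\tau_z:\spn P\to\F^k$, with the following properties. Goodness and $\tau_z$ depend only on $\spn P$ and $Y$. For some function $d=d(z,x,\beta_x,X(x))$ and uniform $x\in\PP$, the event
\[
\cE:\qquad z\text{ is good},\qquad\pi_x\in\cA,\qquad\langle\tau_z(P),Q(x)\rangle=d
\]
has probability $\Omega(1/q)$ given any good $z$.
\end{claim}
\begin{proof}
Fix all parameters except $Q$. Let $\cB_x$ be the set of values of $Q(x)$ for which $\pi_x\in\cA$, and let $\mu_x$ be its density. By Lemma~\ref{lem:pts}(1,3), $\E\mu_{x_1}\mu_{x_2}\mu_{x_3}\le2C^3/q^3$. Since $Q(x_1)$ and $Q(x_2)$ are independent, the outcomes with $\mu_{x_3}>C'/q$ contribute at most $(q/C')\E\mu_{x_1}\mu_{x_2}\mu_{x_3}$ to $T(\cA)$. Take $C'=12C^3/\delta$, and replace $\cB_x$ by $\emptyset$ whenever $\mu_x>C'/q$. With representatives satisfying $x_1+x_2+x_3=0$, we get
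\[
\frac\delta{2q^2}\le\E\sum_\tau\hat\cB_{x_1}(\tau)\hat\cB_{x_2}(\tau)\hat\cB_{x_3}(\tau).
\]
The term $\tau=0$ is $O(q^{-3})$.

Let $W^+_x(\tau)$ be the average of $|\hat\cB_x(\tau)|^2$ over the free columns of $X(x)$. By Parseval, $\sum_\tau W^+_x(\tau)\le C'/q$. The free columns of $X(x_1)$ and $X(x_2)$ are independent. Two applications of Cauchy--Schwarz therefore give
\[
\Omega(q^{-2})\le\E\sum_{\tau\ne0}\sqrt{W^+_{x_1}W^+_{x_2}W^+_{x_3}}\le\Big(\frac{C'}q\,\E\sum_{\tau\ne0}W^+_{x_1}W^+_{x_2}\Big)^{1/2}.
\]
The set $\cB_x$ is unchanged by dual changes of basis on the columns of $X(x)$ and $Y$ outside block $x$. Apply Lemma~\ref{lem:avg} for each $\tau$, and use $\sum_\tau|\hat\cB_x(\tau)|^4\le1$. With total error $O(\lambda)$, we may replace $W^+_x$ by the average over all columns of $X(x)$ outside block $x$. For $x_1$ and $x_2$ these averages are independent given $z$. So $W_z(\tau)=\E[|\hat\cB_x(\tau)|^2\mid z]$, with $x$ uniform, satisfies $\E\sum_{\tau\ne0}W_z(\tau)^2=\Omega(q^{-3})$. It follows that $\E\max_{\tau\ne0}W_z(\tau)=\Omega(q^{-2})$.

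Call $z$ good if $P$ has full column rank and this maximum is at least half its mean. The maximum is $O(q^{-2})$, so good $z$ have measure $\Omega(1)$. We have $W_{(PT,Y)}(\tau T)=W_{(P,Y)}(\tau)$ for invertible $T$. So we may choose a maximizer of the form $\tau=\tau_z(P)$, where the linear map $\tau_z$ depends only on $\spn P$ and $Y$.

Scaling $Q(x)$ and $X(x)$ together preserves $\pi_x$. Hence $W_z(c\tau)=W_z(\tau)$ for $c\ne0$. By Parseval on $\F$,
\[
\sum_{c\in\F}|\hat\cB_x(c\tau)|^2=q\sum_{d\in\F}\Pr_Q[Q\in\cB_x,\langle\tau,Q\rangle=d]^2\le C'\max_d\Pr_Q[Q\in\cB_x,\langle\tau,Q\rangle=d].
\]
Given a good $z$, the left side has mean $\Omega(1/q)$. Let $d$ be a maximizer.
\end{proof}

\begin{claim}\label{clm:two}
Let $a_0,a_1\in\F^k$ be uniform. Let $z,\tilde z$ be independent given that both $P$ and $\tilde P$ start with the columns $a_0,a_1$. With probability $\Omega(1)$, both are good, $\tau_z(a_0)$ and $\tau_{\tilde z}(a_0)$ are nonzero, and the pairs $(\tau_z(a_0),\tau_z(a_1))$ and $(\tau_{\tilde z}(a_0),\tau_{\tilde z}(a_1))$ are proportional.
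\end{claim}
\begin{proof}
Choose $x$ uniformly. Let $\Phi^\circ,\Psi^\circ$ be the matrices $(P,X(x))$ and $(Q(x),Y)$ with block $x$ removed. Replace them by $(\Phi^\circ G,\Psi^\circ G^{-T})$ and by $(\Phi^\circ\tilde G,\Psi^\circ\tilde G^{-T})$, where $G,\tilde G\in\GL_{4\rho-j}$ are uniform and independent. This gives two presentations of the same point, with data $z,\tilde z$ and events $\cE,\tilde\cE$. Both events imply that the point is in $\cA$. So by Cauchy--Schwarz,
\[
\Pr[\cE\wedge\tilde\cE]\ge\Pr[\cE]^2/\mu(\cA)=\Omega(1/q).
\]

Let $\Pi,\tilde\Pi$ be the spans of the first $2\rho$ columns of $G,\tilde G$. They span the whole space with probability $1-O(1/q)$, independently of the point. We assume that they do, which costs $O(q^{-2})$. Then $\Pi\cap\tilde\Pi$ has dimension $j$. Pick a random basis $v_0,\dots,v_{j-1}$ of it, and put $a_i=\Phi^\circ v_i$. Given the first presentation, $a_0$ is a uniform nonzero vector of $\spn P$. So the outcomes with $\tau_z(a_0)=0$ cost $O(q^{-2})$, and the same holds for $\tilde z$.

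Add $w_0v_0^T+w_1v_1^T$ to $\Psi^\circ$, for uniform $w_0,w_1\in\F^k$. This preserves the distribution, and it does not change $z,\tilde z,d,\tilde d$. It adds $\langle\tau_z(a_0),w_0\rangle+\langle\tau_z(a_1),w_1\rangle$ to the left side of the equation in $\cE$, and similarly for $\tilde\cE$. So the two equations hold together with probability $q^{-2}$ if the two pairs are not proportional, and with probability at most $1/q$ if they are. Hence the conclusion of the claim holds with probability $\Omega(1)$ for these $z,\tilde z$.

It remains to make $z$ and $\tilde z$ independent. Outside block $x$, the matrices $Y,\tilde Y$ are the images under $\Psi^\circ$ of bases of $\Pi^\perp,\tilde\Pi^\perp$, and these spaces meet trivially. So, after changes of basis in $P$ and $\tilde P$, the data $z,\tilde z$ share $a_0,\dots,a_{j-1}$ and block $x$ of $Y$, and are otherwise uniform and independent. We place $a_2,\dots,a_{j-1}$ in the $x$-th of $q+1$ disjoint groups of columns of $P$. Then, given $a_0,a_1$, the shared part is a set $K_x$ of columns of $z$, and the sets $K_x$ are disjoint. By orthogonality, every event $I$ depending on $z$ satisfies
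\[
\E_x\E\big[\Pr[I\mid K_x]^2\big]\le\Pr[I]^2+\frac{\Pr[I]}{q+1},
\]
where all probabilities are conditional on $a_0,a_1$. Sum this over the disjoint events that $z$ is good, $\tau_z(a_0)\ne0$, and $(\tau_z(a_0),\tau_z(a_1))$ spans a given one-dimensional space. We see that passing to independent $z,\tilde z$ loses at most $1/(q+1)$.
\end{proof}

\begin{claim}\label{clm:three}
There is $\sigma'\ne0$ such that, with probability $\Omega(1)$, $z$ is good and $\tau_z(P)$ is a nonzero multiple of $\sigma'^TP$.
\end{claim}
\begin{proof}
Up to a change of basis and an error $O(\lambda)$, one or two uniform vectors of $\spn P$ can be treated as further uniform columns of $P$. We use this without comment.

For an $\Omega(1)$ fraction of $a_0$, Claim~\ref{clm:two} holds conditionally on $a_0$. Fix such an $a_0$ as the first column of $P$. Call $z$ \emph{admissible} if it is good and $\tau_z(a_0)\ne0$. For admissible $z$, rescale $\tau_z$ so that the first nonzero entry of $\tau_z(a_0)$ is $1$. Proportional pairs are now equal. So there are a set $\mathcal P\subseteq\F^k$ of density $\Omega(1)$ and vectors $\theta(a)$, $a\in\mathcal P$, such that
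\[
\Pr[z\text{ is admissible and }\tau_z(a)=\theta(a)\mid a_1=a]=\Omega(1).
\]
Define $\Theta(a,w)=\langle\theta(a),w\rangle$ for $a\in\mathcal P$. For $a\notin\mathcal P$, let $\Theta(a,w)$ be the cube of the first coordinate of $w$.

For random $z$, a random affine line of $\spn P\times\F^k$ is $O(\lambda)$-close to a uniform line of $\F^{2k}$. On this line $\langle\tau_z(a),w\rangle$ has degree at most $2$, and its expected agreement with $\Theta$ is $\Omega(1)$. By Theorem~\ref{thm:ldt}, some polynomial $\Xi$ of degree at most $2$ has agreement $\Omega(1)$ with $\Theta$. At most $3/q$ of this agreement comes from $a\notin\mathcal P$.

Therefore, with probability $\Omega(1)$ over $z$, $a\in\spn P$ and $w$, the data $z$ is admissible and $\Xi(a,w)=\langle\tau_z(a),w\rangle$. By Schwartz--Zippel, this is an identity on $\spn P\times\F^k$ for an $\Omega(1)$ fraction of $z$. Let $a^T\sigma_{a_0}w$ be the bilinear part of $\Xi$. For these $z$ we have $\tau_z(P)=\sigma_{a_0}^TP$.

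Finally we remove the dependence on $a_0$. Take $z$ uniform, and two independent vectors $a_0,a_0'\in\spn P$. By Cauchy--Schwarz, with probability $\Omega(1)$ both $\sigma_{a_0}$ and $\sigma_{a_0'}$ are defined, and $\sigma_{a_0}^TP$ and $\sigma_{a_0'}^TP$ are proportional. Given $a_0,a_0'$, the other $2\rho-2$ columns of $P$ are uniform. So $\sigma_{a_0}$ and $\sigma_{a_0'}$ are themselves proportional, except with probability $O(\lambda)$. Hence a single $\sigma'$ is proportional to $\sigma_{a_0}$ for an $\Omega(1)$ fraction of $a_0$.
\end{proof}

\begin{proofof}{Lemma~\ref{lem:inv}}
By Claims~\ref{clm:one} and~\ref{clm:three}, there is a function $d'$ of $(z,x,\beta_x,X(x))$ with
\[
\Pr[\pi_x\in\cA,\ \langle\sigma',u(x)\rangle=d']=\Omega(1/q).
\]
For $d\in\F$, let $f_d$ be the indicator of the presentations whose point is in $\cA$ and whose matrix has $\langle\sigma',u\rangle=d$. This function is $\cG$-invariant. By Lemma~\ref{lem:pts}(1), the probability above is at most $\E\max_df^\flat_d+q\lambda$. Scaling $\Psi$ shows that $f^\flat_d$ is the same function for all $d\ne0$. So $\E\max_df_d^\flat\le\mu(\cA\cap\sigma'^\perp)+\mu(\cA)/(q-1)$, and the lemma follows.
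\end{proofof}

\section{Proof of Lemma~\ref{lem:coll}}\label{sec:coll}
Put $\theta=\eta2^{-s}$ and $m_{\min}=\eta^3\theta^2/10$. Let $\Lambda=\Lambda_g$ and $\cA=\{\pi:\Lambda(\pi)>\theta\}$. Since $\E\Lambda=m/(q+1)$, we have $\mu(\cA)\le m/(\theta q)$. We choose a list of hyperplanes such that the $\eta$-rich lines lying in none of them have measure at most $\eta m/(q+1)^2$.
\begin{itemize}
\item If $m\le m_{\min}$, the list is empty. Indeed, by Lemma~\ref{lem:pts}(2) the rich lines have measure at most $2\eta^{-2}(\mu(\cA)^2+O(\lambda)\mu(\cA))$.
\item If $m>m_{\min}$, we use Theorem~\ref{thm:rich} and add $\sigma^\perp$. This gives distinct hyperplanes $\sigma_0^\perp,\dots,\sigma_L^\perp$ with $\sigma_0=\sigma$, where $L$ is bounded independently of $q$.
\end{itemize}
Additive errors $o(1)$ will occur only in the second case, where they are absorbed in $O(\eta)m$.

Let $g_i$ be the restriction of $g$ to the lines that lie in $\sigma_i^\perp$ and in no earlier listed hyperplane. Let $m_i$ be its mass and $\Lambda_i$ its load, so that $m_0=p$. Let $\cA^+$ be the union of $\cA$ and the listed hyperplanes. A slot is \emph{light} if the center of its pencil is outside $\cA^+$. It is \emph{planar} if its line lies in a listed hyperplane. All other slots are \emph{bad}.

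A line that is neither rich nor in a listed hyperplane has at most $\eta(q+1)+L+1\le2\eta(q+1)$ points in $\cA^+$. This gives the first of the following two bounds for a pencil with a random center. The second follows from Lemma~\ref{lem:pencil}, because $\Lambda\le\theta$ outside $\cA^+$.
\begin{align}
\E[\text{number of occupied bad slots}]&\le3\eta m/(q+1),\label{eq:bad}\\
\E[\text{number of ordered pairs of distinct occupied light slots}]&\le2\theta m/(q+1).\label{eq:light}
\end{align}

\paragraph{Even checks.} We measure expectations in units of $2^s/(q+1)$. Discarding an occupied slot removes at most one collision. We discard four kinds of occupied slots.
\begin{enumerate}
\item Bad slots. By \eqref{eq:bad}, they cost at most $3\eta m$.
\item Light slots that share the check with another occupied slot. The pencils are independent given their centers. So by \eqref{eq:light} the cost is at most $2\theta m+2^s\theta m\le3\eta m$.
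\item Slots of pencils that lie entirely in a listed hyperplane. By Lemma~\ref{lem:hyp}(1), they cost $o(1)$.
\item Slots counted by $g_i$, $i\ge1$, when the test of the check accepts $\sigma_i$. By Lemmas~\ref{lem:test} and~\ref{lem:hyp}, they cost at most $\eta\sum_im_i+o(1)$.
\end{enumerate}
The remaining collisions are between planar slots, and there are at most $2^s(L+1)$ of them. A hyperplane that is not accepted contains at most one center. By Lemmas~\ref{lem:test}(2) and~\ref{lem:hyp}(1), each of the following events has probability $o(1/q)$: two listed hyperplanes each contain a center; $\sigma^\perp$ contains more than two centers.

Outside these events there is at most one collision. It requires that $\sigma^\perp$ contain exactly two centers $\pi_I,\pi_J$, which has probability at most $2^{s-1}(1/q+O(\lambda))$. Given the centers, the collision has probability at most $\min\{1,\Lambda_0(\pi_I)\}\min\{1,\Lambda_0(\pi_J)\}$. By Lemma~\ref{lem:hyp}(2), its cost is at most $p^2/2+o(1)$. This proves the bound for even checks.

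\paragraph{Odd checks.} The expected number of occupied slots is $m$. Let $\varphi(\pi)$ be the probability that a pencil with center $\pi$ has an occupied slot. The expected number of collisions is then
\begin{equation}\label{eq:odd}
m-1+\E\prod_{x\in\PP}(1-\varphi(\pi_x)).
\end{equation}
Let $K$ be the sum of $\varphi(\pi_x)$ over the centers outside $\cA^+$. Each term is at most $\theta$. By \eqref{eq:bad} and \eqref{eq:light}, $\E K\ge m-\sum_im_i-5\eta m$. By Lemma~\ref{lem:pts}(2), $K$ has variance at most $2\theta m$. Taylor's theorem gives $\E e^{-K}\le e^{-\E K}+\theta m$.

If the list is empty, \eqref{eq:odd} is at most $m-1+e^{-m}+O(\eta)m=O(\eta)m$, and we are done.

Otherwise, with probability $1-o(1)$ no center lies in two listed hyperplanes. Every $\sigma_i^\perp$ contains some center $\pi_x$, and at this center
\[
\varphi(\pi_x)\ge m_i-|\Lambda_i(\pi_x)-m_i|-q\Pr[\text{the pencil lies in }\sigma_i^\perp\mid\pi_x].
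\]
By Lemma~\ref{lem:hyp}, the two error terms have expectation $o(1)$, even when summed over all centers in $\sigma_i^\perp$. So the expectation in \eqref{eq:odd} is at most
\[
\prod_{i=0}^L(1-m_i)_+\cdot\E e^{-K}+o(1)\le(1-p)e^{-t}+O(\eta)m+o(1).
\]
Here we used $(1-m_i)_+\le e^{-m_i}$ for $i\ge1$, and $p\le1+O(1/q)$. Thus \eqref{eq:odd} is at most $h(p,t)+O(\eta)m$. \qed

\section{Open Questions}\label{sec:open}
\begin{enumerate}
\item Our reduction has size $2^{\sqrt n\polylog n}$. Is decoding beyond $R(\eps)$ NP-hard under polynomial-time reductions?
\item Does the threshold stay the same when the decoder may preprocess the graph, or when the graph is regular on both sides?
\item In the hard instances, the right degrees are much larger than $D$. How far can one decode when they are comparable to $D$?
\item The constant in the running time of Algorithm~\ref{alg} is exponential in $B^2/\delta^2$. Can it be made small enough for practical use?
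\end{enumerate}

\begin{thebibliography}{FMSSW07}
\small
\bibitem[AS03]{AS03} S.~Arora and M.~Sudan. Improved low-degree testing and its applications. \emph{Combinatorica}, 2003.
\bibitem[Ben65]{Ben65} V.~E. Bene\v{s}. \emph{Mathematical Theory of Connecting Networks and Telephone Traffic}. Academic Press, 1965.
\bibitem[BL06]{BL06} Y.~Bilu and N.~Linial. Lifts, discrepancy and nearly optimal spectral gap. \emph{Combinatorica}, 2006.
\bibitem[BMT78]{BMT78} E.~Berlekamp, R.~McEliece and H.~van Tilborg. On the inherent intractability of certain coding problems. \emph{IEEE Trans. Inf. Theory}, 1978.
\bibitem[CCLO23]{CCLO23} X.~Chen, K.~Cheng, X.~Li and M.~Ouyang. Improved decoding of expander codes. \emph{IEEE Trans. Inf. Theory}, 2023. arXiv:2111.07629.
\bibitem[COSS24]{COSS24} K.~Cheng, M.~Ouyang, C.~Shangguan and Y.~Shen. When can an expander code correct $\Omega(n)$ errors in $O(n)$ time? In \emph{RANDOM}, 2024. arXiv:2312.16087.
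\bibitem[DLW24]{DLW24} Y.~Dikstein, S.~Liu and A.~Wigderson. Sparser abelian high dimensional expanders. arXiv:2411.08839.
\bibitem[DMS03]{DMS03} I.~Dumer, D.~Micciancio and M.~Sudan. Hardness of approximating the minimum distance of a linear code. \emph{IEEE Trans. Inf. Theory}, 2003.
\bibitem[EH88]{EH88} D.~Eisenbud and J.~Harris. Vector spaces of matrices of low rank. \emph{Adv. Math.}, 1988.
\bibitem[FMSSW07]{FMSSW07} J.~Feldman, T.~Malkin, R.~Servedio, C.~Stein and M.~Wainwright. LP decoding corrects a constant fraction of errors. \emph{IEEE Trans. Inf. Theory}, 2007.
\bibitem[Gol23]{Gol23} L.~Golowich. From Grassmannian to simplicial high-dimensional expanders. In \emph{FOCS}, 2023. arXiv:2305.02512.
\bibitem[GS96]{GS96} A.~Garcia and H.~Stichtenoth. On the asymptotic behaviour of some towers of function fields over finite fields. \emph{J. Number Theory}, 1996.
\bibitem[HKSS24]{HKSS24} P.~Harsha, M.~Kumar, R.~Saptharishi and M.~Sudan. An improved line-point low-degree test. In \emph{FOCS}, 2024. arXiv:2311.12752.
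\bibitem[IP01]{IP01} R.~Impagliazzo and R.~Paturi. On the complexity of $k$-SAT. \emph{J. Comput. Syst. Sci.}, 2001.
\bibitem[Kho06]{Kho06} S.~Khot. Ruling out PTAS for graph min-bisection, dense $k$-subgraph, and bipartite clique. \emph{SIAM J. Comput.}, 2006.
\bibitem[PS94]{PS94} A.~Polishchuk and D.~Spielman. Nearly-linear size holographic proofs. In \emph{STOC}, 1994.
\bibitem[SAKSD01]{SAKSD01} K.~Shum, I.~Aleshnikov, P.~V. Kumar, H.~Stichtenoth and V.~Deolalikar. A low-complexity algorithm for the construction of algebraic-geometric codes better than the Gilbert--Varshamov bound. \emph{IEEE Trans. Inf. Theory}, 2001.
\bibitem[SS96]{SS96} M.~Sipser and D.~Spielman. Expander codes. \emph{IEEE Trans. Inf. Theory}, 1996.
\bibitem[TTV09]{TTV09} L.~Trevisan, M.~Tulsiani and S.~Vadhan. Regularity, boosting, and efficiently simulating every high-entropy distribution. In \emph{CCC}, 2009.
\bibitem[Vid13]{Vid13} M.~Viderman. Linear-time decoding of regular expander codes. \emph{ACM Trans. Comput. Theory}, 2013.
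\bibitem[VV86]{VV86} L.~Valiant and V.~Vazirani. NP is as easy as detecting unique solutions. \emph{Theoret. Comput. Sci.}, 1986.
\bibitem[ZG25]{ZG25} Z.~Zhou and Z.~Guo. Improved decoding of Tanner codes. In \emph{ISIT}, 2025. arXiv:2501.12293.
\bibitem[ZK11]{ZK11} L.~Zdeborov\'a and F.~Krzakala. Quiet planting in the locked constraint satisfaction problems. \emph{SIAM J. Discrete Math.}, 2011.
\end{thebibliography}

\appendix
\section{Supplemental Proofs}\label{sec:app}

\subsection{Proof of Lemma~\ref{lem:R}}\label{app:R}
The function $h(p,m-p)-p^2/2$ has derivative $-p(1+e^{p-m})$ in $p$. It is positive at $p=0$. It equals $-m^2/2$ at $p=m$, and $m-3/2$ at $p=1$. This gives existence and uniqueness, and shows that $p=1$ exactly when $m=3/2$.

Write $h=pt+(1-p)u$, where $u=e^{-t}-1+t\in[t^2/2-t^3/6,\,t^2/2)$. Then $pt\le p^2/2<pt+t^2/2$, which is item 1.

Implicit differentiation gives
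\[
\frac{d}{dm}\frac{p^2}2=\frac{m-p^2/2}{1+e^{-t}}>\frac m4>\eps(m).
\]
So $\eps(m)$ is continuous and increasing. It tends to $0$ with $m$, and $\eps(3/2)=1/3$. This is item 2.

For item 3, put $\tau=t/p\in(\sqrt2-1,1/2]$. We have $\frac1{4\eps}-R(\eps)=\frac{m^2-2p^2}{2mp^2}$ and $m^2-2p^2=t^2-2(1-p)u$. Hence
\[
0.06<\frac{\tau^2}{2(1+\tau)}\le\frac1{4\eps}-R(\eps)\le\frac{\tau^2+(1-p)\tau^3/3}{2(1+\tau)}.
\]
Moreover $\frac12-\tau=(1-p)u/p^2\ge(1-p)\tau^2/3$. So $\frac{1+\tau}6-\tau^2=(\frac12-\tau)(\tau+\frac13)\ge(1-p)\tau^3/3$, and the right side is at most $1/12$.

For item 4, let $J(a,b)=\gamma a^2+(1-2\gamma)h(a,b)$. The derivative of $J(a,m-a)$ is $a(2\gamma-(1-2\gamma)e^{a-m})$, which changes from positive to negative at $a=p$. So on the segment $a+b=m$ the maximum is $p^2/2=\eps(m)m$. While $a\le1$, the function $J$ is convex along rays from the origin, so $J/(a+b)$ is nondecreasing along them. On the line $a=1$ this ratio is $(\gamma+(1-2\gamma)b)/(1+b)$, which increases in $b$ because $\gamma\le1/4$. So the ratio is largest on the segment. \qed

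\subsection{Proof of Lemma~\ref{lem:few}}\label{app:few}
Let $F$ be the error set. Start with $L=\emptyset$, and let $U$ be the set of unsatisfied checks. As long as possible, add to $L$ one of the following, and add the new neighbors to $U$:
\begin{itemize}
\item a vertex with more than $D/3$ neighbors in $U$;
\item two vertices that have at least $D/3$ neighbors in $U$ each, and that share a check outside $U$.
\end{itemize}
With counters this takes linear time. The set $U$ grows by at most $(2D-1)/3$ per added vertex. While $|L|\le\alpha N$, expansion gives $\frac23D|L|\le D|F|+\frac{2D-1}3|L|$. So $|L|\le3D|F|\le\frac34\alpha N$ throughout.

Suppose that $F'=F\setminus L$ is nonempty at the end. Each unique neighbor of $F'$ is unsatisfied or adjacent to $L$, so it lies in $U$. There are at least $D|F'|/3$ unique neighbors, and the first rule does not apply. So every vertex of $F'$ has exactly $D/3$ neighbors in $U$. Any of its other checks has a second neighbor in $F'$, so the second rule applies, a contradiction. Thus $F\subseteq L$. Erase the bits of $L$ and recover them one at a time. This succeeds in linear time, because every nonempty subset of $L$ has a unique neighbor. \qed

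\subsection{Proof of Lemma~\ref{lem:test}}\label{app:test}
\paragraph{A system of matrix equations.} Repeat clauses so that $n$ is a power of $4$. An unknown matrix $X_0$ of side $2\sqrt n$ holds, in three of its quadrants, the values of the first, second and third variables of the clauses. Its fourth quadrant is zero. We require three things.
\begin{itemize}
\item $X_0\circ X_0=X_0$, so the entries are Boolean.
\item After known sign matrices are added, the entrywise product of the three quadrants is zero. So the clauses are satisfied.
\item $X_0$ is invariant under the permutation of cells that cycles through the occurrences of each variable.
\end{itemize}
By Bene\v{s} routing \cite{Ben65}, this permutation is a product of $O(\log n)$ layers. Each layer exchanges some pairs of cells whose addresses differ in one fixed bit. So it has the form $X\mapsto X+M\circ(X+LXL')$, with known permutation matrices $L,L'$ and a known Boolean matrix $M$.

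Give a name to every intermediate matrix. We obtain $O(\log n)$ unknown matrices and $O(\log n)$ equations. Each equation is either \emph{linear}, of the form $\sum_lL_lX_{i_l}L'_l=M$, or a \emph{product} $X_i\circ X_{i'}=X_{i''}$. By adding equations $X_i\circ X_i=X_{\mathrm{new}}$, we make every unknown occur in a product. The system has a unique solution over $\F$, and this solution is Boolean.

\paragraph{One robust product.} Combine all products into one equation $X\circ X'=X''$ between block-diagonal matrices. Let $E$ be a systematic encoding matrix of the code $C$ from Theorem~\ref{thm:ag}. Introduce an unknown $Z\in\F^{\ell\times\ell}$. Require, by linear equations, that its rows and columns lie in the $\F$-span of $C'$ and that its systematic part is $X''$. Replace the product equation by
\begin{equation}\label{eq:prod}
Z=(EXE^T)\circ(EX'E^T).
\end{equation}
Let $\sigma$ be the block-diagonal matrix of all unknowns and of one scalar $\sigma_*$, whose true value is $1$. Multiply the right sides of the linear equations by $\sigma_*$, and add a linear equation that makes the entries outside the blocks zero. The linear equations have $\polylog n$ terms in total.

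\paragraph{The sampler.} For each linear equation, with residual $M$, form $v^TMv'$ for fresh uniform vectors $v,v'$. Let $y$ be the sum of these values. If some linear equation fails, then $y\ne0$ with probability at least $1-2/q$.

Choose $\iota$ with $(3/4)^\iota\le\eta$, and pick $\iota$ independent uniform cells of $Z$. Let $w(\sigma')\in\F^{3\iota+2}$ consist of $\sigma'_*$, of $y$, and of the entries of $EXE^T$, $EX'E^T$ and $Z$ at these cells. Each coordinate is the inner product of $\sigma'$ with a known matrix of rank $\polylog n$. Let the columns of $A$ span the column spaces of all these matrices.

The vector $w(\sigma)$ always lies in
\[
\Sigma=\big\{(1,\,0,\,(a_i,b_i,a_ib_i)_{i\le\iota}):a_i,b_i\in\F_{256}\big\}.
\]
Put $s=|\Sigma|$. For each $v\in\Sigma$, choose an independent uniform linear form on $\F^{3\iota+2}$ that vanishes at $v$. Its composition with $w$ has the form $\langle\,\cdot\,,AB_v^T\rangle$. This defines the test.

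\paragraph{Analysis.} Item 1 holds because $\sigma_*=1$. The form for $v=w(\sigma)$ vanishes on $\sigma$. No two elements of $\Sigma$ are proportional, so the other forms take independent uniform values on $\sigma$. This gives item 2.

If $w(\sigma')$ is not a multiple of an element of $\Sigma$, then all $s$ values are independent and uniform, and $\sigma'$ is accepted with probability at most $2^s/q$. So for item 3 we must show that, for $\sigma'\notin\F\sigma$, the vector $w(\sigma')$ is such a multiple with probability at most $\eta$.

This holds if $\sigma'$ violates a linear equation, so suppose that it satisfies them all. A nonzero matrix whose rows and columns lie in the span of $C'$ is nonzero on at least a quarter of the cells. If $\sigma'_*\ne0$, rescale so that $\sigma'_*=1$. By uniqueness of the solution, \eqref{eq:prod} fails, and hence it fails on a quarter of the cells. If $\sigma'_*=0$, the only possible multiple is $w(\sigma')=0$. But one of $EXE^T$, $EX'E^T$ and $Z$ is nonzero, and hence nonzero on a quarter of the cells. In both cases the probability is at most $(3/4)^\iota\le\eta$. \qed

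\end{document}
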